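\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\title{A short proof of the minimax rates\\ for data-based price discrimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much revenue is lost when prices must be learned from $n$ observations? Xie, Zhu and Shishkin showed that the minimax loss is of order $n^{-1/2}$ for third degree price discrimination on a continuous covariate, and of order $n^{-2/3}$ for uniform pricing. They also showed that empirical revenue maximization attains both rates. This paper gives a short, self-contained proof of these results. The upper bounds come from one inequality for the chords of the empirical revenue curve. The lower bounds come from one calculation of marginal revenue at the price $1/2$. The argument needs no empirical process theory, exponential tail bound, packing set or Fano inequality.
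\end{abstract}

\section{Introduction}

A seller who knows the demand of every type of buyer cannot lose by charging different types different prices. A seller who has only a sample must estimate one price for each type, and the estimation errors are costly. \citet{xzs}, henceforth XZS, determined this cost for third degree price discrimination (3PD) on a one-dimensional continuous covariate.

Their main result has two halves. First, cutting the covariate space into $K\asymp n^{1/4}$ markets and using empirical revenue maximization (ERM) in each loses $O(n^{-1/2})$ in revenue. Second, every data-based strategy loses $\Omega(n^{-1/2})$ in the worst case. For uniform pricing the corresponding rate is $n^{-2/3}$. Their upper bounds rest on Vapnik--Chervonenkis (VC) entropy estimates, Talagrand's inequality and peeling. Their lower bound for expected revenue rests on a Gilbert--Varshamov packing and Fano's inequality.

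We prove the same theorems, for the same strategies and classes of distributions, from two observations. The first concerns the chord that joins a reference price $p_0$ to another price $p$ on a revenue curve. Its slope is
\[
(\text{demand at }p_0)\;-\;p\times(\text{average density of valuations between }p_0\text{ and }p).
\]
With $m$ observations in a market, the slopes of all chords of width greater than $h$ are estimated simultaneously to within about $(mh)^{-1/2}$. Strong concavity makes the true curve fall, along any such chord from the optimum, at a rate of at least a constant times $h$. ERM therefore stays within about $h$ of the optimum once $h\asymp(mh)^{-1/2}$, that is, $h\asymp m^{-1/3}$.

The second observation is that the hard distributions need not be solved for their optimal prices. The marginal revenue at $1/2$ already tells us on which side of $1/2$ the optimum lies, and bounds its distance from below. Choosing that side at random in each of $n^{1/4}$ segments gives the pointwise and the expected lower bound together.

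The results are those of XZS, and we keep their numbering; the contribution is the proof. As by-products, Theorem~\ref{thm:upper} sheds an exponential remainder and a restriction on $K$, and Theorem~\ref{thm:point} extends to the boundary of the covariate space.

\subsection{Related literature}

\paragraph{Pricing from samples.}
Without a covariate, \citet{hmr} showed that $\varepsilon^{-3/2}$ samples are necessary and, up to a logarithm, sufficient for a $(1-\varepsilon)$ revenue guarantee under a monotone hazard rate. \citet{jtwz} recently removed the logarithm, for a version of ERM that discards prices with low empirical demand. They use the martingale property of the ratio of empirical to true demand, Doob's inequality and moment generating functions, and they add a local stability estimate for that ratio near the optimal price. Theirs is the closest pricing argument to our upper bound. It concerns a different class and a high-probability guarantee, whereas we treat unrestricted ERM with a covariate and need only second moments.

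\paragraph{Cube root rates and martingales.}
The ERM price is a cube root estimator of the kind studied by \citet{kp}. That ratios of empirical to true probabilities form martingales is classical \citep{sw}. The idea of locating a maximizer through this ratio, taken over intervals with one fixed endpoint, is borrowed from the analysis of the Grenander estimator by \citet{ghl}, who derive exponential tail bounds from it. Our step is to insert the ratio into the chord formula above. This yields a single pathwise inequality that accounts for sampling error, discretization error and the random size of a market.

\paragraph{Information-theoretic lower bounds.}
Lemma~\ref{lem:two} is a standard form of the two-point method \citep{lecam,ih}, and flipping one sign at a time is the device of \citet{assouad}; see also \citet{tsybakov}. \citet{cg} use independently perturbed covariate cells in online personalized pricing. We take from XZS the uniform benchmark and the scale of the perturbation.

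\section{Setup}

A buyer has valuation $Y\in[0,1]$ and covariate $X\in[0,1]$, with joint distribution $F=F_{Y,X}$. Quoting $y$ to type $x$ earns
\[
r(y,x)\equiv y\,(1-F_{Y|X}(y|x)),
\]
and a pricing function $p$ earns $R(p)\equiv\int_0^1 r(p(x),x)f_X(x)\,dx$. Let $p_D^*(x)$ maximize $r(\cdot,x)$, and let $p_U^*$ maximize $y(1-F_Y(y))$.

\begin{assumption}\label{as:iid}
The seller observes $n$ independent draws from $F_{Y,X}$ in the 3PD problem, and from $F_Y$ in the uniform pricing problem.
\end{assumption}

\begin{assumption}\label{as:pd}
For given positive constants $C_0,C^*,\overline C,\underline C,\overline C'$, the class $\mathcal F$ consists of all joint distributions with the following properties.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item For every $x$, the density $f_{Y|X}(\cdot|x)$ is $C_0$-Lipschitz on $[0,1]$.
\item For every $x$, $\partial_y^2r=-2f_{Y|X}-y\,\partial_yf_{Y|X}\le-C^*$ for almost every $y$.
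\item For every $x$, $p_D^*(x)\in(0,1)$.
\item $F_{Y|X}$ and $f_{Y|X}$ are continuously differentiable in $(x,y)$ near the graph of $p_D^*$.\footnote{XZS word this condition in terms of ``the conditional distribution function $f_{Y|X}$''. We read it as their proof does: it makes $\partial_yr=1-F_{Y|X}-yf_{Y|X}$ continuously differentiable near the graph. We use it for nothing else, and the distributions in our lower bounds are continuously differentiable everywhere.}
\item For every $x$, $|\partial_y^2r|\le\overline C$ for almost every $y$. Also, $|\partial_xF_{Y|X}+y\,\partial_xf_{Y|X}|\le\overline C$ almost everywhere.
\item $\underline C\le f_X\le\overline C'$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{as:u}
The class $\mathcal F^U$ consists of all distributions $F_Y$ that satisfy (i)--(iii) and the first bound in (v) with the covariate removed, and whose density is continuously differentiable near $p_U^*$.
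\end{assumption}

A data-based 3PD strategy $\check p_D$ is a measurable map from the sample and $x$ to $[0,1]$. Its pointwise and expected revenue deficiencies are
\begin{align*}
\Delta(x;\check p_D,F)&\equiv r(p_D^*(x),x)-\E\,r(\check p_D(x),x),\\
\Delta(\check p_D,F)&\equiv R(p_D^*)-\E R(\check p_D)=\int_0^1\Delta(x;\check p_D,F)f_X(x)\,dx.
\end{align*}
For a data-based uniform price $\check p_U$, put $\Delta_U(\check p_U,F_Y)\equiv R(p_U^*)-\E R(\check p_U)$.

\paragraph{Notation.}
Set $a\equiv C^*/2$ and $b\equiv\overline C/2$, so that $-2b\le\partial_y^2r\le-2a$. Write $\|V\|\equiv(\E V^2)^{1/2}$. The constants hidden by $\lesssim$, $\gtrsim$ and $\asymp$ depend only on those in Assumption~\ref{as:pd} and, when $K\asymp n^{1/4}$, on the constants in that relation.

\section{The $K$-markets ERM strategy}\label{sec:upper}

\subsection{Price discrimination}

Partition $[0,1]$ into intervals $I_1,\dots,I_K$ of length $1/K$. On $I_k$, the strategy $\hat p_D$ charges a price $p\in[0,1]$ that maximizes
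\begin{equation}\label{eq:erm}
p\cdot\#\{i:Y_i\ge p,\ X_i\in I_k\}.
\end{equation}
Ties are broken in any measurable way. In particular, any price may be charged in an empty market.\footnote{Counting $Y_i\ge p$ ensures that the maximum is attained. The remark after Proposition~\ref{prop:main} covers the variant that counts $Y_i>p$ and searches over observed valuations.}

\begin{theorem}\label{thm:upper}
Under Assumptions \ref{as:iid} and \ref{as:pd}, the following hold for all $n,K\ge1$.
\begin{enumerate}[label=(\roman*)]
\item For every $x_0\in[0,1]$, $\ \sup_{F\in\mathcal F}\Delta(x_0;\hat p_D,F)\lesssim K^{-2}+(K/n)^{2/3}$.
\item $\sup_{F\in\mathcal F}\Delta(\hat p_D,F)\lesssim K^{-2}+(K/n)^{2/3}$.
\end{enumerate}
For $K\asymp n^{1/4}$, both bounds are of order $n^{-1/2}$.
\end{theorem}

\subsection{Uniform pricing}

The uniform ERM price $\hat p_U$ maximizes \eqref{eq:erm} with $K=1$.

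\begin{corollary}\label{cor:upper}
Under Assumptions \ref{as:iid} and \ref{as:u}, $\ \sup_{F_Y\in\mathcal F^U}\Delta_U(\hat p_U,F_Y)\le25(b/a)^3n^{-2/3}$.
\end{corollary}

\subsection{Welfare analysis}

A pricing function $p$ generates welfare $W(p)\equiv\E[Y\mathbf 1\{Y>p(X)\}]$, where $(Y,X)$ is a new buyer.

\begin{theorem}\label{thm:welfare}
Under Assumptions \ref{as:iid}--\ref{as:u}, with $K\asymp n^{1/4}$,
\[
\sup_{F\in\mathcal F}\E|W(\hat p_D)-W(p_D^*)|\lesssim n^{-1/4},\qquad
\sup_{F_Y\in\mathcal F^U}\E|W(\hat p_U)-W(p_U^*)|\lesssim n^{-1/3}.
\]
\end{theorem}

\section{Information-theoretic limitation of data-based pricing}\label{sec:lower}

With infima taken over all data-based strategies, the minimax deficiencies are
\begin{gather*}
\mathscr R_n^D(x_0;\mathcal F)\equiv\inf_{\check p_D}\sup_{F\in\mathcal F}\Delta(x_0;\check p_D,F),\qquad
\mathscr R_n^D(\mathcal F)\equiv\inf_{\check p_D}\sup_{F\in\mathcal F}\Delta(\check p_D,F),\\
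\mathscr R_n^U(\mathcal F^U)\equiv\inf_{\check p_U}\sup_{F_Y\in\mathcal F^U}\Delta_U(\check p_U,F_Y).
\end{gather*}
We bound them from below when
\begin{equation}\label{eq:nondeg}
C^*<2<\overline C\qquad\text{and}\qquad\underline C\le1\le\overline C'.
\end{equation}

\begin{remark}
XZS state only $C^*<2$. The rest of \eqref{eq:nondeg} is implicit in their construction and cannot be dropped. Without the second condition, $\mathcal F$ is empty. By Lemma~\ref{lem:curv}, every admissible valuation density lies between $C^*/2$ and $\overline C/2$. So without the first condition, no density but the uniform one is admissible, and the price $1/2$ loses nothing.
\end{remark}

\subsection{Price discrimination}

\begin{theorem}[Pointwise revenue]\label{thm:point}
Under Assumptions \ref{as:iid} and \ref{as:pd} and condition \eqref{eq:nondeg}, $\mathscr R_n^D(x_0;\mathcal F)\gtrsim n^{-1/2}$ for all $n\ge1$ and $x_0\in[0,1]$.
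\end{theorem}

\begin{theorem}[Expected revenue]\label{thm:exp}
Under the same conditions, $\mathscr R_n^D(\mathcal F)\gtrsim n^{-1/2}$ for all $n\ge1$.
\end{theorem}

\subsection{Uniform pricing}

\begin{theorem}\label{thm:unif}
Under Assumptions \ref{as:iid} and \ref{as:u} with $C^*<2<\overline C$, $\ \mathscr R_n^U(\mathcal F^U)\gtrsim n^{-2/3}$ for all $n\ge1$.
\end{theorem}

\subsection{Sketch of the proofs}

Change the uniform density by an amount of order $h$ on an interval of length $h$ around $1/2$. This moves the optimal price up or down by order $h$, according to the sign of the change, and a seller who cannot tell the sign loses order $h^2$. The two densities are at squared $L_2$ distance at most $h^3$, so the sign cannot be learned reliably when $nh^3\le1$. With a covariate, the sign may be chosen afresh on each segment of length $h$, and the condition becomes $nh^4\le1$. These two conditions give the two rates.

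\section{Discussions}

Three choices make the proof short. First, we compare chord slopes instead of revenue levels. Doob's inequality then bounds the noise at all distances beyond $h$ by the noise at distance $h$. This replaces the VC bound, the entropy integral, Talagrand's inequality and the sum over shells. Second, we normalize by the expected size of a market and anchor the chords at $p_D^*(x_0)$. There is then no need to condition on the realized size, to bound its tail, or to study the population optimum of a market. Third, we bound the average loss at each covariate value separately. The bound for expected revenue is then the integral of a pointwise bound, and no packing is needed.

Second moments suffice because the theorems concern expected losses. The longer arguments of XZS and \citet{jtwz} also give exponential tail bounds, which we do not claim. Nor do we address the open question of XZS on how the two ERM strategies compare in small samples.

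\appendix

\section{Proofs for upper bounds}

All the upper bounds follow from one estimate. The elementary lemmas it uses are proved in Appendix~\ref{app:aux}.

\begin{proposition}\label{prop:main}
Let $F\in\mathcal F$, and let $I$ be an interval with $q\equiv\P(X\in I)>0$. Let $p_0\in[0,1]$ satisfy $|\partial_yr(p_0,x)|\le\beta$ for all $x\in I$. If $\hat p$ maximizes $p\cdot\#\{i:Y_i\ge p,\ X_i\in I\}$, then
\[
\|\hat p-p_0\|\le\beta/a+5ba^{-3/2}(nq)^{-1/3}.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:curv}, $a\le1\le b$. Put $h\equiv(nq)^{-1/3}$. We may assume $h\le1$, since otherwise the claim is trivial. Define
\[
\mu(A)\equiv\P(Y\in A\mid X\in I),\qquad \hat\mu(A)\equiv\frac{\#\{i:Y_i\in A,\ X_i\in I\}}{nq},
\]
and let $\rho(p)\equiv p\,\mu([p,1])$ and $\hat\rho(p)\equiv p\,\hat\mu([p,1])$. Then $\hat p$ maximizes $\hat\rho$. Averaging Lemma~\ref{lem:curv} over $x\in I$ shows that the density of $\mu$ lies in $[a,b]$ and that
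\begin{equation}\label{eq:drift}
\rho(p)-\rho(p_0)\le\beta|p-p_0|-a(p-p_0)^2.
\end{equation}

\emph{Chords.} For $p\ne p_0$, let $J_p\equiv[\min(p,p_0),\max(p,p_0))$. On either side of $p_0$,
\begin{equation}\label{eq:chord}
\frac{\rho(p)-\rho(p_0)}{p-p_0}=\mu([p_0,1])-p\,\frac{\mu(J_p)}{|p-p_0|},
\end{equation}
and the same identity holds for $\hat\rho$ and $\hat\mu$. So for $|p-p_0|>h$, the empirical and true slopes differ by at most $V+bZ$, where
\[
V\equiv\bigl|\hat\mu([p_0,1])-\mu([p_0,1])\bigr|,\qquad
Z\equiv\sup_{p\in[0,1]:\,|p-p_0|>h}\left|\frac{\hat\mu(J_p)}{\mu(J_p)}-1\right|,
\]
and an empty supremum is zero. Let $T\equiv|\hat p-p_0|$. If $T>h$, then the optimality of $\hat p$ and \eqref{eq:drift} give
\begin{equation}\label{eq:basic}
0\le\frac{\hat\rho(\hat p)-\hat\rho(p_0)}{T}\le\beta-aT+V+bZ.
\end{equation}
Hence, for every sample,
\begin{equation}\label{eq:path}
T\le h+(\beta+V+bZ)/a.
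\end{equation}

\emph{Second moments.} The binomial variance gives $\E V^2\le1/(nq)=h^3\le h^2$. On each side of $p_0$, the sets $J_p\times I$ with $|p-p_0|>h$ are nested and have probability at least $qah$. Applying Lemma~\ref{lem:max} to each side gives
\[
\E Z^2\le\frac{2\cdot4}{nqah}=\frac{8h^2}{a}.
\]
(The lemma covers finitely many prices. Monotone convergence extends it to all rational prices, and these suffice because $\hat\mu(J_p)$ and $\mu(J_p)$ are left-continuous in $p$.) Taking norms in \eqref{eq:path} yields
\[
\|T\|\le\beta/a+\bigl(1+a^{-1}+\sqrt8\,ba^{-3/2}\bigr)h\le\beta/a+5ba^{-3/2}h.\qedhere
\]
\end{proof}

\begin{remark}
Suppose one counts $Y_i>p$ and maximizes over the observed valuations. Almost surely there are no ties, so the chosen price comes within $1$ of the maximum in \eqref{eq:erm}. The left side of \eqref{eq:basic} then becomes $-h^3/T\ge-h$, and the proposition holds with $6$ in place of $5$.
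\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:upper}]
The proof of Proposition~\ref{prop:main} uses the class $\mathcal F$ only through Lemma~\ref{lem:curv}. It therefore applies to $F_Y\in\mathcal F^U$ paired with an independent covariate. Take $I=[0,1]$, $p_0=p_U^*$ and $\beta=0$ to get
\begin{equation}\label{eq:priceU}
\|\hat p_U-p_U^*\|\le5ba^{-3/2}n^{-1/3}.
\end{equation}
By Lemma~\ref{lem:curv}(ii), the deficiency is at most $b\|\hat p_U-p_U^*\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $I$ be the market containing $x_0$, so that $q\ge\underline C/K$, and let $p_0=p_D^*(x_0)$. For $x\in I$, Lemmas \ref{lem:curv}(ii) and \ref{lem:lip} give
\[
|\partial_yr(p_0,x)|\le2b\,|p_0-p_D^*(x)|\le\frac{2b^2}{aK}.
\]
By Proposition~\ref{prop:main},
\begin{equation}\label{eq:priceD}
\|\hat p_D(x_0)-p_D^*(x_0)\|\le\frac{2b^2}{a^2K}+\frac{5b}{a^{3/2}}\left(\frac{K}{\underline Cn}\right)^{1/3}.
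\end{equation}
By Lemma~\ref{lem:curv}(ii), $\Delta(x_0;\hat p_D,F)$ is at most $b$ times the square of this bound. This proves (i), and integrating against $f_X$ proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:welfare}]
Since $yf_{Y|X}\le b$, we have $|W(p)-W(p')|\le b\int_0^1|p(x)-p'(x)|f_X(x)\,dx$. For uniform prices, likewise, $|W(p)-W(p')|\le b|p-p'|$. Take expectations and use \eqref{eq:priceD} and \eqref{eq:priceU}.
\end{proof}

\section{Proofs for lower bounds}

One family of distributions serves for all three theorems. Put
\[
\phi(t)\equiv t\,\max\{\tfrac14-t^2,0\}^3,\qquad
\epsilon\equiv\min\Bigl\{\frac14,\ C_0,\ \frac{2-C^*}{3},\ \frac{\overline C-2}{3}\Bigr\}>0.
\]
The function $\phi$ is twice continuously differentiable and vanishes outside $[-\frac12,\frac12]$. It satisfies $\phi(0)=0$, $\phi'(0)=1/64$ and $|\phi|,|\phi'|,|\phi''|\le1$. For $0<h\le1$ and $|\theta|\le\epsilon$, define on $[0,1]$
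\[
G_\theta(y)\equiv y-\theta h^2\phi\Bigl(\frac{y-1/2}{h}\Bigr),\qquad g_\theta\equiv G_\theta'.
\]
Then $G_\theta(0)=0$, $G_\theta(1)=1$, $|g_\theta-1|\le\epsilon h$ and $|g_\theta'|\le\epsilon$. Thus $g_\theta$ is a $C_0$-Lipschitz density, $g_\theta\ge1/2$, and $|2g_\theta+yg_\theta'-2|\le3\epsilon$. It follows that $G_\theta\in\mathcal F^U$, the optimum being interior by Lemma~\ref{lem:curv}. Since $g_\theta=1$ outside an interval of length $h$,
\begin{equation}\label{eq:close}
\int_0^1(g_\theta-g_{-\theta})^2\,dy\le h^3.
\end{equation}

Let $p_\theta$ be the optimal price under $G_\theta$. The marginal revenue at $1/2$ is
\[
1-G_\theta(\tfrac12)-\tfrac12g_\theta(\tfrac12)=\theta h/128.
\]
By concavity, $p_\theta-1/2$ has the sign of $\theta$. By Lemma~\ref{lem:curv}(ii), its size is at least $|\theta|h/(256b)$. Hence $|p_\theta-p_{-\theta}|\ge|\theta|h/(128b)$. By the same lemma, a price $p$ loses at least $a(p-p_\theta)^2$ under $G_\theta$. So whenever two sampling densities satisfy the hypotheses of Lemma~\ref{lem:two}, every data-based price $\check p$ has
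\begin{equation}\label{eq:key}
\frac12\sum_\pm\E_\pm\bigl[\text{revenue lost by $\check p$ under }G_{\pm\theta}\bigr]\ge c\,\theta^2h^2,\qquad c\equiv\frac{a}{2^{17}b^2}.
\end{equation}

\begin{proof}[Proof of Theorems \ref{thm:point} and \ref{thm:exp}]
Fix $x_0\in[0,1]$, and put
\[
h\equiv1/\lceil n^{1/4}\rceil\ge n^{-1/4}/2,\qquad w(x)\equiv\cos^2\bigl(\pi(x-x_0)/h\bigr).
\]
The zeros of $w$ cut $[0,1]$ into finitely many segments of length at most $h$. Given a sign $\sigma_j\in\{-1,1\}$ for each segment $j$, let $\theta_\sigma(x)\equiv\sigma_j\epsilon w(x)$ on that segment. Let $F_\sigma$ be the distribution under which $X$ is uniform and $F_{Y|X}(\cdot|x)=G_{\theta_\sigma(x)}$.

Since $w'$ vanishes wherever $w$ does, $\theta_\sigma$ is continuously differentiable, with $|\theta_\sigma'|\le\pi\epsilon/h$. Hence Assumption~\ref{as:pd}(iv) holds, and
\[
|\partial_xF_{Y|X}+y\,\partial_xf_{Y|X}|\le(\pi\epsilon/h)(h^2+h)\le2\pi\epsilon<2<\overline C.
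\]
Part (vi) holds by \eqref{eq:nondeg}, and the other conditions were checked above. So $F_\sigma\in\mathcal F$.

Now fix a strategy $\check p_D$ and a point $x$, and pair each $\sigma$ with the vector obtained by flipping the sign of the segment containing $x$. By \eqref{eq:close}, the two joint densities in a pair are at squared $L_2$ distance at most $h\cdot h^3\le1/n$. Their conditional distributions at $x$ are $G_{\pm\epsilon w(x)}$. Apply \eqref{eq:key} to $\check p_D(x)$ in each pair and average over the pairs:
\[
\operatorname*{average}_\sigma\ \Delta(x;\check p_D,F_\sigma)\ge c\,\epsilon^2h^2w(x)^2\qquad\text{for every }x\in[0,1].
\]
A supremum over $\mathcal F$ is at least this average. Setting $x=x_0$, where $w=1$, proves Theorem~\ref{thm:point}. Integrating over $x$ proves Theorem~\ref{thm:exp}, because $1/h$ is an integer and so $\int_0^1w^2=3/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unif}]
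Take $h=n^{-1/3}$. By \eqref{eq:close}, the densities $g_{\pm\epsilon}$ satisfy the hypotheses of Lemma~\ref{lem:two}. Then \eqref{eq:key} gives $\mathscr R_n^U(\mathcal F^U)\ge c\,\epsilon^2n^{-2/3}$.
\end{proof}

\section{Auxiliary lemmas}\label{app:aux}

\begin{lemma}\label{lem:curv}
Let $G$ be a distribution on $[0,1]$ with Lipschitz density $g$. Suppose that $r(y)\equiv y(1-G(y))$ satisfies $-2b\le r''\le-2a<0$ almost everywhere. Then:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $a\le g\le b$, and in particular $a\le1\le b$.
\item $r$ has a unique maximizer $p^*$, which is interior. For all $p$,
\[
2a|p-p^*|\le|r'(p)|\le2b|p-p^*|,\qquad a(p-p^*)^2\le r(p^*)-r(p)\le b(p-p^*)^2.
\]
\item $r(p)-r(p_0)\le r'(p_0)(p-p_0)-a(p-p_0)^2$ for all $p$ and $p_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), integrate $(y^2g)'=-yr''\in[2ay,2by]$ from $0$. The function $r$ is strictly concave with $r(0)=r(1)=0$, so its maximizer is unique and interior, and $r'(p^*)=0$. The inequalities follow by integrating $r''$ once or twice.
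\end{proof}

\begin{lemma}\label{lem:lip}
For $F\in\mathcal F$, the function $p_D^*$ is $(b/a)$-Lipschitz on $[0,1]$.
\end{lemma}

\begin{proof}
Fix $s\in[0,1]$. The function $x\mapsto\partial_yr(p_D^*(s),x)$ vanishes at $s$ and is continuously differentiable near $s$. Its derivative there is at most $2b$ in absolute value, because the bound in Assumption~\ref{as:pd}(v) extends by continuity to every point near the graph of $p_D^*$. So for $x$ near $s$, Lemma~\ref{lem:curv}(ii) gives
\[
2a\,|p_D^*(x)-p_D^*(s)|\le|\partial_yr(p_D^*(s),x)|\le2b\,|x-s|.
\]
In particular $p_D^*$ is continuous. Given $x_0<x_1$, take the largest $s\in[x_0,x_1]$ with $|p_D^*(s)-p_D^*(x_0)|\le(b/a)(s-x_0)$. The local bound at $s$ rules out $s<x_1$.
\end{proof}

\begin{lemma}\label{lem:max}
Let $N(A)$ count how many of $n$ independent draws from $P$ fall in $A$. If $A_1\supseteq\dots\supseteq A_L$ and $P(A_L)>0$, then
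\[
\E\max_{j\le L}\left(\frac{N(A_j)}{nP(A_j)}-1\right)^2\le\frac4{nP(A_L)}.
\]
\end{lemma}

\begin{proof}
Condition on which draws lie in each of $A_1,\dots,A_j$. Each draw in $A_j$ then lies in $A_{j+1}$ with probability $P(A_{j+1})/P(A_j)$. So $M_j\equiv N(A_j)/(nP(A_j))-1$ is a martingale, and $\E M_L^2\le1/(nP(A_L))$. It remains to apply the inequality $\|M^*\|\le2\|M_L\|$ of \citet{doob}, where $M^*\equiv\max_j|M_j|$.

For completeness, here is its proof. Splitting according to the first $j$ with $|M_j|\ge t$ gives $t\,\P(M^*\ge t)\le\E[|M_L|\mathbf 1\{M^*\ge t\}]$. Integrating over $t>0$ gives $\frac12\|M^*\|^2\le\E[|M_L|M^*]\le\|M_L\|\,\|M^*\|$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $f_+,f_-\ge1/2$ be densities on $[0,1]$ or on $[0,1]^2$ with $\int(f_+-f_-)^2\le1/n$. Let $\E_\pm$ denote expectation over $n$ independent draws from $f_\pm$. For any numbers $p_+,p_-$ and any statistic $\check p$,
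\[
\frac12\sum_\pm\E_\pm(\check p-p_\pm)^2\ge\frac{(p_+-p_-)^2}{8}.
\]
\end{lemma}

\begin{proof}
Since $(\sqrt{f_+}+\sqrt{f_-})^2\ge2$, we have $\int\sqrt{f_+f_-}=1-\frac12\int(\sqrt{f_+}-\sqrt{f_-})^2\ge1-\frac1{4n}$. The densities $L_\pm$ of the whole sample therefore satisfy $\int\sqrt{L_+L_-}\ge(1-\frac1{4n})^n\ge\frac34$. By the triangle and Cauchy--Schwarz inequalities,
\[
\tfrac34|p_+-p_-|\le\sum_\pm\int|\check p-p_\pm|\sqrt{L_+L_-}\le\sum_\pm\bigl(\E_\pm(\check p-p_\pm)^2\bigr)^{1/2}.
\]
Square both sides, and use $(u+v)^2\le2u^2+2v^2$ and $9/64\ge1/8$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Assouad(1983)]{assouad}
Assouad, P. (1983). Deux remarques sur l'estimation. \emph{Comptes Rendus de l'Acad\'emie des Sciences, S\'erie I}, 296, 1021--1024.

\bibitem[Chen and Gallego(2021)]{cg}
Chen, N. and G. Gallego (2021). Nonparametric pricing analytics with customer covariates. \emph{Operations Research}, 69(3), 974--984.

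\bibitem[Doob(1953)]{doob}
Doob, J. L. (1953). \emph{Stochastic Processes}. Wiley.

\bibitem[Groeneboom et~al.(1999)]{ghl}
Groeneboom, P., G. Hooghiemstra, and H. P. Lopuha\"a (1999). Asymptotic normality of the $L_1$ error of the Grenander estimator. \emph{Annals of Statistics}, 27(4), 1316--1347.

\bibitem[Huang et~al.(2018)]{hmr}
Huang, Z., Y. Mansour, and T. Roughgarden (2018). Making the most of your samples. \emph{SIAM Journal on Computing}, 47(3), 651--674.

\bibitem[Ibragimov and Has'minskii(1981)]{ih}
Ibragimov, I. A. and R. Z. Has'minskii (1981). \emph{Statistical Estimation: Asymptotic Theory}. Springer.

\bibitem[Jin et~al.(2026)]{jtwz}
Jin, Y., W. Tang, Y. Wang, and M. Zhang (2026). Query-sample tradeoffs for revenue maximization. arXiv:2611.31982.

\bibitem[Kim and Pollard(1990)]{kp}
Kim, J. and D. Pollard (1990). Cube root asymptotics. \emph{Annals of Statistics}, 18(1), 191--219.

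\bibitem[Le~Cam(1973)]{lecam}
Le Cam, L. (1973). Convergence of estimates under dimensionality restrictions. \emph{Annals of Statistics}, 1(1), 38--53.

\bibitem[Shorack and Wellner(1986)]{sw}
Shorack, G. R. and J. A. Wellner (1986). \emph{Empirical Processes with Applications to Statistics}. Wiley.

\bibitem[Tsybakov(2009)]{tsybakov}
Tsybakov, A. B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.

\bibitem[Xie et~al.(2025)]{xzs}
Xie, H., Y. Zhu, and D. Shishkin (2025). On the limitations of data-based price discrimination. \emph{Theoretical Economics}, 20(1), 303--351. arXiv:2204.12723.

\end{thebibliography}

\end{document}
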